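\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sog}{\mathbf{SO}}
\newcommand{\sug}{\mathbf{SU}}
\newcommand{\soa}{\mathfrak{so}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\ha}{\mathfrak{h}}
\newcommand{\ten}{\Upsilon}
\newcommand{\ot}{\otimes}
\newcommand{\der}{{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\VV}{V_{[0,2]}\oplus V_{[0,6]}}

\begin{document}
\title{Selfduality in dimension nine via rank one matrices}
\author{Claude}
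\date{Autonomous unpublished manuscript}

\begin{abstract}
Fino and Nurowski showed that an irreducible $\sog(3)\times\sog(3)$ geometry in dimension nine has a connection with skew torsion, necessarily unique, exactly when its cubic tensor is Killing. They then classified the resulting analogs of selfduality whose torsion lies in a certain $10$-dimensional module. We give short proofs of both theorems, with no machine computation, by evaluating the relevant identities on matrices of rank one. The quadratic equations of the classification turn out to be the associative law of a $4$-dimensional commutative algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On an oriented Riemannian $4$-manifold the Levi-Civita connection has two halves, one for each simple ideal of $\soa(4)$. One half is flat precisely when the metric is Ricci-flat and selfdual for a suitable orientation \cite{AHS}.

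Fino and Nurowski \cite{FN} found a similar picture in dimension nine. Their structure group is $\sog(3)\times\sog(3)$, acting on $3\times3$ matrices from the left and from the right. It preserves a metric $g$ and a cubic tensor $\ten$, the determinant. A compatible connection again has two halves, $\Gamma=\Gamma^++\Gamma^-$, with curvatures $\Omega^+$ and $\Omega^-$. Their theory has two main results, which we cite with the numbering of the arXiv version.

The first, \cite[Theorem 5.7]{FN}, says that $\ten$ is a Killing tensor if and only if there is a compatible connection with skew torsion, and that this \emph{characteristic connection} is unique. The proof follows the scheme of \cite{BN}; see \cite{Nur,Gutt} for other structure groups. It rests on a computer calculation showing that a linear system in $324$ unknowns has rank $186$. Uniqueness is also a case of the general results in \cite{Nagy} and \cite[Theorem 2.1]{AFH}, the latter based on the skew holonomy theorem \cite{OR}. Those results do not address existence.

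The second, \cite[Theorem 6.15]{FN}, finds all geometries with $\Omega^+\equiv0$ whose characteristic torsion lies in a $10$-dimensional module $\VV$. They are locally homogeneous, and they correspond to the solutions of six quadratic equations. Those with $\Omega^-\neq0$ are called \emph{analogs of selfduality}. The method is to solve the Bianchi identities of an exterior differential system component by component. It is outlined in \cite{FN} for each summand of the module, and for the sum only the outcome is recorded. We know of no other proof of this classification, or of the existence part of the first result.

Here we prove both results by hand, using nothing from \cite{FN} except its definitions. The common idea is to test each identity on matrices of rank one, where it becomes a statement about cross products in $\bbR^3$. In Section \ref{sec:alg} this determines the quadratic vector fields that preserve the norm and the determinant. The first result follows at once in Section \ref{sec:ni} (Theorem \ref{thm:char}). In Section \ref{sec:tor} one substitution in the pair symmetry of the Riemann tensor shows that torsion in $\VV$ is always parallel, even when $\Omega^+\neq0$. In Section \ref{sec:sd} one substitution in the Bianchi identity gives the curvature and the quadratic equations together. These equations say that a certain commutative algebra $\mathcal A$ is associative, and the symmetry algebra is $\mathcal A\ot\soa(3)$. This yields the second result (Theorem \ref{thm:sd}).

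One clause of \cite[Theorem 6.15]{FN} needs a small correction. It states that $g$ is Einstein only if the torsion lies in $V_{[0,6]}$. This is true for all analogs of selfduality, but there is one exception with $\Omega^-=0$: the product of three round $3$-spheres of equal radii. We do not revisit the examples of \cite{FN} with $\Omega^+\neq0$.

\section{Vector fields preserving the invariant tensors}\label{sec:alg}

Let $E$ and $F$ be two copies of oriented Euclidean $\bbR^3$. We write $x,y,z,w$ for vectors of $E$ and $p,q,r$ for vectors of $F$. We identify $V=E\ot F$ with the $3\times3$ matrices by $x\ot p=xp^T$, and put
$$g(X,Y)=\ip XY=\tr(XY^T),\qquad \ten(X,X,X)=\det X.$$
The group $G=\sog(3)_L\times\sog(3)_R$ acts on the two factors of $V$ and preserves $g$ and $\ten$. Let $\hat a$ be the matrix of $v\mapsto a\times v$. The Lie algebra $\ga=\soa(3)_L\oplus\soa(3)_R$ consists of the pairs $(a,b)\in E\oplus F$, acting by
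\begin{equation}\label{act}
(a,b)X=\hat aX-X\hat b,\qquad (a,b)(x\ot p)=(a\times x)\ot p+x\ot(b\times p).
\end{equation}

The gradient of $\det$ at $X$ is the cofactor matrix $X^\#$, characterized by $X^\#(q\times r)=Xq\times Xr$. This formula and the expansion of the double cross product give
\begin{gather}
(x\ot p+y\ot q)^\#=(x\times y)\ot(p\times q),\label{cof1}\\
\hat aX^\#=X\,\widehat{X^Ta},\qquad X^\#\hat b=\widehat{Xb}\,X.\label{cof2}
\end{gather}
(The last identity is the transpose of the preceding one, applied to $X^T$.)

A vector field $Q:V\to V$ preserves the norm and the determinant if
\begin{equation}\label{pres}
\ip{Q(X)}{X}=0,\qquad\ip{Q(X)}{X^\#}=0\qquad\text{for all }X\in V.
\end{equation}
Every field $Q(X)=\xi(X)X$ with $\xi:V\to\ga$ has this property. We prove a converse in low degree, starting on the matrices of rank one.

\begin{lemma}\label{lem:rank1}
Let $Q$ be a homogeneous polynomial field of degree $d\in\{1,2\}$ satisfying \eqref{pres}. There is a map $\xi:V\to\ga$, constant if $d=1$ and linear if $d=2$, such that $Q(X)=\xi(X)X$ for all $X=x\ot p$.
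\end{lemma}

\begin{proof}
Let $U$ be the space of homogeneous polynomial maps $f:\bbR^3\to\bbR^3$ of degree $d$. Consider the linear operators $\phi f=x\times f(x)$ and $\psi f=\ip x{f(x)}$ on $U$. By exactness of the Koszul complex of $(x_1,x_2,x_3)$, their kernels are the radial and the tangential fields,
$$U_r=\ker\phi=\{\lambda(x)x\},\qquad U_t=\ker\psi=\{a(x)\times x\},$$
with $\lambda$ and $a$ homogeneous of degree $d-1$. Since $U_r\cap U_t=0$, we can write $U=U_r\oplus U_t\oplus U_0$. This splits $U\ot U$ into nine blocks.

Regard $\tilde Q(x,p)=Q(x\ot p)$ as an element of $U\ot U$. The first equation in \eqref{pres} gives $(\psi\ot\psi)\tilde Q=0$. In the second put $X=x\ot p+s\,y\ot q$, use \eqref{cof1}, divide by $s$ and let $s\to0$. We get
$$\ip{\tilde Q(x,p)}{(x\times y)\ot(p\times q)}=0\quad\text{for all }y,q,$$
that is, $(\phi\ot\phi)\tilde Q=0$.

The kernel of $\psi\ot\psi$ is the sum of the blocks having a factor $U_t$, and the kernel of $\phi\ot\phi$ is the sum of those having a factor $U_r$. Hence $\tilde Q\in U_t\ot U_r+U_r\ot U_t$. In other words,
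$$Q(x\ot p)=(a\times x)\ot p+x\ot(b\times p),$$
where $a,b$ are constant if $d=1$ and bilinear in $(x,p)$ if $d=2$. Take $\xi=(a,b)$.
\end{proof}

\begin{proposition}\label{prop:quad}
Every homogeneous quadratic field $Q$ satisfying \eqref{pres} has the form $Q(X)=\Gamma_XX$ for a unique linear map $\Gamma:V\to\ga$.
\end{proposition}

\begin{proof}
After subtracting the field $\xi(X)X$ of Lemma \ref{lem:rank1}, we may assume that $Q(x\ot p)\equiv0$. A quadratic form vanishing on all $x\ot p$ is a combination of $2\times2$ minors. Indeed, two distinct quadratic monomials have the same restriction to these matrices only if their difference is, up to sign, a minor. Therefore $Q(X)=L(X^\#)$ for a linear map $L:V\to V$.

Every matrix of positive determinant is a cofactor matrix. So the second equation in \eqref{pres} shows that $L$ is skew. The first then gives $\ip{LX}{X^\#}=-\ip X{Q(X)}=0$. Thus $L$ itself satisfies \eqref{pres}. Since the matrices $x\ot p$ span $V$, Lemma \ref{lem:rank1} with $d=1$ gives $L=(a,b)\in\ga$. By \eqref{cof2},
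$$Q(X)=\hat aX^\#-X^\#\hat b=-(Xb,\,X^Ta)\,X,$$
which has the required form.

For uniqueness, suppose that $(a,b)X=0$. Then $\hat aX=X\hat b$ and $X^T\hat a=\hat bX^T$, so the skew matrix $\hat a$ commutes with $XX^T$. If $X$ is invertible with distinct singular values, this forces $a=0$ and then $b=0$. Such $X$ are dense, so $\Gamma_XX\equiv0$ implies $\Gamma=0$.
\end{proof}

\begin{remark}
Proposition \ref{prop:quad} is in the spirit of Dixmier's theorem \cite{Dix} on vector fields that annihilate all invariant polynomials of a semisimple Lie algebra. We do not use that theorem, and we assume nothing about the quartic invariant of $G$.
\end{remark}

\section{Nearly integrable $\sog(3)\times\sog(3)$ geometries}\label{sec:ni}

\begin{definition}[\cite{FN}]
An \emph{irreducible $\sog(3)\times\sog(3)$ geometry} is a $G$-structure on a manifold $M^9$. Its \emph{adapted frames} identify the tangent spaces with $V$ and carry $g$ and $\ten$ to $M^9$. The geometry is \emph{nearly integrable} if $(\nabla^{LC}_X\ten)(X,X,X)=0$ for every tangent vector $X$, where $\nabla^{LC}$ is the Levi-Civita connection.
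\end{definition}

\begin{theorem}\label{thm:char}
An irreducible $\sog(3)\times\sog(3)$ geometry is nearly integrable if and only if it admits a $\ga$-valued connection $\nabla$ with totally skew torsion $T$. This connection is unique, and
\begin{equation}\label{lc}
\nabla^{LC}_XY=\nabla_XY-\tfrac12T(X,Y).
\end{equation}
\end{theorem}

\begin{proof}
In a local adapted frame write $\nabla^{LC}=\der+A$, with $A_X\in\soa(V)$, and put $Q(X)=A_XX$ at each point. Then
$$\ip{Q(X)}X=0,\qquad(\nabla^{LC}_X\ten)(X,X,X)=-\ip{Q(X)}{X^\#}.$$
So near integrability means that $Q$ satisfies \eqref{pres} at each point.

Let $\nabla=\der+\Gamma$ be a $\ga$-valued connection and put $D=\Gamma-A$. Its torsion $T(X,Y)=D_XY-D_YX$ satisfies $\ip{T(X,Y)}X=-\ip{D_XX}Y$. Hence $T$ is totally skew if and only if $\Gamma_XX=Q(X)$ for all $X$, and then $T=2D$.

If such a $\Gamma$ exists, then \eqref{pres} holds. Conversely, if \eqref{pres} holds, Proposition \ref{prop:quad} gives exactly one such $\Gamma$. It depends linearly on $Q$, so it is smooth. By uniqueness the local connections agree on overlaps.
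\end{proof}

From now on $\nabla$ is this \emph{characteristic connection}. Its curvature $R$ splits as $\Omega^++\Omega^-$, with values in $\soa(3)_L$ and $\soa(3)_R$ respectively. We write $R(X,Y,Z,W)=\ip{R(X,Y)Z}W$ and $T_XY=T(X,Y)$.

\section{Torsion in $\VV$}\label{sec:tor}

The module called $\VV$ in \cite{FN} is the space of $3$-forms on $V$ fixed by $\sog(3)_R$. Every invariant trilinear form on $F$ is a multiple of the determinant. So these are the forms
\begin{equation}\label{tor}
T(x\ot p,\,y\ot q,\,z\ot r)=c(x,y,z)\det(p,q,r),
\end{equation}
with $c$ a symmetric trilinear form on $E$. Define a commutative product on $E$ by $\ip{x\circ y}z=c(x,y,z)$. Put $C_xy=x\circ y$ and $\tau=\sum_ie_i\circ e_i$, where $(e_i)$ is an orthonormal basis. Then
$$T(x\ot p,\,y\ot q)=(x\circ y)\ot(p\times q),\qquad\|T\|^2=6|c|^2,$$
where a squared norm is the sum of the squares of all components. The summand $V_{[0,6]}$ is given by $\tau=0$, and $V_{[0,2]}$ is its orthogonal complement.

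We need the standard relation between the curvatures of the two connections in \eqref{lc} (cf.\ \cite{Agr}). Expanding $R^{LC}$ gives
\begin{equation}\label{rlc}
\begin{aligned}
R^{LC}(X,Y,Z,W)={}&R(X,Y,Z,W)\\
&-\tfrac12(\nabla_XT)(Y,Z,W)+\tfrac12(\nabla_YT)(X,Z,W)\\
&-\tfrac12\ip{T_XY}{T_ZW}-\tfrac14\ip{T_YZ}{T_XW}+\tfrac14\ip{T_XZ}{T_YW}.
\end{aligned}
\end{equation}
Both $R^{LC}$ and the last line are unchanged when the pairs $(X,Y)$ and $(Z,W)$ are exchanged. Hence
\begin{equation}\label{pair}
\begin{aligned}
2R(X,Y,Z,W)-2R(Z,W,X,Y)={}&(\nabla_XT)(Y,Z,W)-(\nabla_YT)(X,Z,W)\\
&-(\nabla_ZT)(W,X,Y)+(\nabla_WT)(Z,X,Y).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:S}
Let $S(x,z;y,w)$ be a $4$-linear form on $E$ which is symmetric in $y,w$ and vanishes whenever $x\perp y$ and $z\perp w$. Then $S=0$.
\end{lemma}

\begin{proof}
We use twice that a bilinear form vanishing on all orthogonal pairs is a multiple of the scalar product.

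Fix $x\perp y$. Then $S(x,z;y,w)=\lambda\ip zw$. For a unit vector $n\perp x,y$ we have $\lambda=S(x,n;y,n)=S(x,n;n,y)=0$. Thus $S$ vanishes as soon as $x\perp y$.

Now fix any $z,w$. Then $S(x,z;y,w)=\mu\ip xy$. For a unit vector $n\perp w$ we have $\mu=S(n,z;n,w)=S(n,z;w,n)=0$.
\end{proof}

\begin{proposition}\label{prop:par}
If the characteristic torsion lies in $\VV$ at every point, then $\nabla T=0$ and $R(X,Y,Z,W)=R(Z,W,X,Y)$.
\end{proposition}

\begin{proof}
Fix a point, an adapted frame there, and any oriented orthonormal basis $(f_1,f_2,f_3)$ of $F$. The module is $G$-invariant, so $\nabla_{x\ot f_1}T$ again has the form \eqref{tor}. Denote its symmetric trilinear form by $N(x;\cdot,\cdot,\cdot)$. In \eqref{pair} substitute
$$X=x\ot f_1,\quad Y=y\ot f_2,\quad Z=z\ot f_1,\quad W=w\ot f_3,\qquad x\perp y,\quad z\perp w.$$
By \eqref{act}, $\ip{\xi X}Y=\ip{\xi Z}W=0$ for all $\xi\in\ga$. Since $R$ is $\ga$-valued, the left side vanishes. On the right, the second and fourth terms vanish because $f_1$ is repeated in the determinant. What remains is
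$$N(x;z,y,w)+N(z;x,y,w)=0.$$
By Lemma \ref{lem:S} this holds for all $x,y,z,w$. So $N$ is skew in its first two arguments and symmetric in its second and third, which forces $N=0$. As $f_1$ was an arbitrary unit vector, $\nabla T=0$. The second claim now follows from \eqref{pair}.
\end{proof}

\section{Analogs of selfduality}\label{sec:sd}

\subsection{The curvature}
We now add the assumption $\Omega^+\equiv0$.

\begin{proposition}\label{prop:curv}
Suppose that $T\in\VV$ and $\Omega^+\equiv0$. At each point there is a number $k$ such that
\begin{gather}
R(x\ot p,\,y\ot q)=\big(0,\,-k\ip xy\,p\times q\big)\in\ga,\label{curv}\\
(x\circ y)\circ z-x\circ(y\circ z)=k\big(\ip yz\,x-\ip xy\,z\big).\label{ass}
\end{gather}
\end{proposition}

\begin{proof}
Define $\pi:\bigwedge^2V\to F$ by $\pi(x\ot p,y\ot q)=\ip xy\,p\times q$, so that $\ip{(0,b)Z}W=\ip b{\pi(Z,W)}$. Since $R$ has values in $\soa(3)_R$, it depends on its last pair of arguments only through $\pi$. By Proposition \ref{prop:par} the same holds for the first pair. Hence $R(X,Y)=(0,B\pi(X,Y))$ for some endomorphism $B$ of $F$.

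Because $\nabla T=0$, the first Bianchi identity \cite[Ch.~III, Theorem 5.3]{KN} says that $R(X,Y)Z$ and $T(T(X,Y),Z)$ have equal cyclic sums. Take $X=x\ot f_1$, $Y=y\ot f_2$ and $Z=z\ot f_1$, for any oriented orthonormal basis $(f_i)$. Then $R(Z,X)=0$ and $T(Z,X)=0$, and the identity reads
$$\big(\ip xy\,z-\ip yz\,x\big)\ot(Bf_3\times f_1)=\big((x\circ y)\circ z-x\circ(y\circ z)\big)\ot f_2.$$
The choice $x=y=e_1$, $z=e_2$ shows that $Bf_3\times f_1=-kf_2$, with $k$ independent of the basis $(f_i)$. Substituting this back gives \eqref{ass}. Moreover $(Bf_3+kf_3)\times f_1=0$ for every unit vector $f_1\perp f_3$. So $B=-k\id$, which is \eqref{curv}.
\end{proof}

\subsection{The symmetry algebra}
Given $c$ and $k$, let $\mathcal A=\bbR1\oplus E$ be the commutative algebra with unit $1$ and product
$$xy=k\ip xy\,1-x\circ y.$$
By the symmetry of $c$, the associator $(xy)z-x(yz)$ is the left side of \eqref{ass} minus the right side. Thus \eqref{ass} \emph{is the associative law of} $\mathcal A$. The same is true if $-x\circ y$ is replaced by $x\circ y$. Condition \eqref{ass} and the device of adjoining a unit are known in the theory of metrized commutative algebras, where Fox \cite{Fox} calls the condition constant sectional nonassociativity.

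When \eqref{ass} holds, $\mathcal A\ot F\cong\mathcal A\ot\soa(3)$ is a $12$-dimensional Lie algebra under
$$[\alpha\ot p,\,\beta\ot q]=\alpha\beta\ot(p\times q).$$
It splits as $\ha\oplus V$, where $\ha=1\ot F$ is a subalgebra acting on $V$ as $\soa(3)_R$. With $T$ and $R$ given by \eqref{tor} and \eqref{curv}, we have
\begin{equation}\label{nom}
[X,Y]=-R(X,Y)-T(X,Y)\in\ha\oplus V\qquad(X,Y\in V).
\end{equation}
So this is the Lie algebra that Nomizu's construction \cite{Nom} attaches to $(T,R)$.

Let $\mathcal G_c$ be a connected group with this Lie algebra, and $H$ the connected subgroup with Lie algebra $\ha$. The subgroup $H$ is compact. After dividing by the finite central subgroup $H\cap\ker\operatorname{Ad}$, we have $H=\sog(3)_R$. The identification of $V$ with the tangent space at the origin then makes $\mathcal G_c/H$ a homogeneous irreducible $\sog(3)\times\sog(3)$ geometry.

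\subsection{The classification}

\begin{theorem}\label{thm:sd}
The nearly integrable geometries with $T\in\VV$ and $\Omega^+\equiv0$ are, locally, exactly the homogeneous spaces $\mathcal G_c/\sog(3)_R$, where $(c,k)$ is a constant solution of \eqref{ass}. Their torsion is \eqref{tor}, and the following statements hold.
\begin{enumerate}
\item The curvature $R=\Omega^-$ is \eqref{curv}, with
$$k=\tfrac1{36}\|T\|^2-\tfrac16|\tau|^2.$$
Its Ricci tensor is $2kg$. The geometry is an analog of selfduality if and only if $k\neq0$.
\item The Ricci endomorphism of $g$ is $\Ric^{LC}=(3k\id+\tfrac12C_\tau)\ot\id$.
\item If $k\neq0$, then $g$ is Einstein if and only if $\tau=0$. If $k=0$, then $g$ is Einstein if and only if $c(x,x,x)=\lambda(x_1^3+x_2^3+x_3^3)$ for some $\lambda\in\bbR$, in some orthonormal coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Take such a geometry. Since $\Omega^+\equiv0$, there are local adapted frames in which the $\soa(3)_L$ part of the connection vanishes. Rotating one of them by $\sog(3)_R$ gives a $12$-dimensional bundle $P^{12}$, with a $V$-valued solder form $\theta$ and an $\ha$-valued connection form $\gamma$. As $\sog(3)_R$ acts trivially on $c$, the equation $\nabla T=0$ of Proposition \ref{prop:par} says that $c$ is constant on $P^{12}$. By Proposition \ref{prop:curv} it satisfies \eqref{ass}, so $k$ is constant too. The structure equations are
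\begin{equation}\label{str}
\der\theta+[\gamma,\theta]=T,\qquad\der\gamma+\tfrac12[\gamma,\gamma]=R.
\end{equation}
By \eqref{nom}, they are the two components of the Maurer--Cartan equation for the $\mathcal A\ot F$-valued coframe $\gamma+\theta$. Hence $P^{12}$ is locally $\mathcal G_c$ with its Maurer--Cartan form. The fibres $\theta=0$ become the cosets of $H$, so the geometry is locally $\mathcal G_c/H$.

Conversely, let $(c,k)$ solve \eqref{ass}. The Maurer--Cartan form $\gamma+\theta$ of $\mathcal G_c$ satisfies \eqref{str}. So $\gamma$ is an $\soa(3)_R$-valued connection on $\mathcal G_c/H$ with the skew torsion \eqref{tor}. By Theorem \ref{thm:char} the geometry is nearly integrable and $\gamma$ is its characteristic connection. In particular $\Omega^+\equiv0$.

(1) Contracting \eqref{curv} gives $\Ric=2kg$. Putting $y=z=e_i$ in \eqref{ass} and summing gives $\sum_iC_{e_i}^2=C_\tau+2k\id$, that is,
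\begin{equation}\label{trace}
\tr(C_xC_y)=\ip{C_\tau x}y+2k\ip xy.
\end{equation}
A further trace gives $|c|^2=|\tau|^2+6k$, which is the formula for $k$.

(2) Contracting \eqref{rlc} gives $\Ric^{LC}(X,Y)=\Ric(X,Y)-\frac14\tr(T_XT_Y)$. Now use $T_{x\ot p}=C_x\ot\hat p$, $\tr(\hat p\hat q)=-2\ip pq$ and \eqref{trace}.

(3) By (2), $g$ is Einstein if and only if $C_\tau$ is scalar, which is the case when $\tau=0$. If $C_\tau$ is scalar, then \eqref{ass} with $z=\tau$ and a unit vector $x=y\perp\tau$ gives $k\tau=0$. This settles the case $k\neq0$.

If $k=0$, then \eqref{ass} says that the symmetric operators $C_x$ commute. In a common orthonormal eigenbasis the symmetry of $c$ gives $c(x,x,x)=\sum\lambda_ix_i^3$, and we may arrange that $\lambda_i\geq0$. Then $C_\tau=\operatorname{diag}(\lambda_i^2)$, which is scalar exactly when the $\lambda_i$ are equal.
\end{proof}

In the last case, with $\lambda\neq0$, the subspace $V$ is an ideal isomorphic to $\soa(3)^3$. The manifold is then locally a product of three round $3$-spheres of equal radii. It is Einstein although $\tau\neq0$, and it is the exception mentioned in the introduction.

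\begin{remark}[Genericity]
The analogs of selfduality are dense among the solutions of \eqref{ass}. To see this, choose $m_0,\dots,m_3>0$ and give the algebra $\bbR^4$ the scalar product $\sum m_ix_iy_i$. Let $E=1^\perp$ and $c(x,y,z)=\sum m_ix_iy_iz_i$. For $x,y\in E$ the product in $\bbR^4$ is $k\ip xy\,1+x\circ y$ with $k=1/\sum m_i>0$, so \eqref{ass} holds. Use $x_1,x_2,x_3$ as coordinates on $E$ and let $m_0\to\infty$. The solution tends to the diagonal one with $\lambda_i=m_i^{-1/2}$, and these are dense among the solutions with $k=0$.

The examples just constructed live on the Ledger--Obata space $\sug(2)^4/\sug(2)$, whose naturally reductive metrics were classified in \cite{NN}. Equal weights give $\tau=0$.
\end{remark}

\subsection{Comparison with the formulae of Fino and Nurowski}
The following two remarks are not needed for the proofs above. They recover the remaining statements of \cite[Theorems 6.13 and 6.15]{FN} in their original form.

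\begin{remark}
In \cite{FN} the coframe element $\theta^{3(i-1)+j}$ is dual to $e_i\ot f_j$, and the torsion is described by ten parameters $t_1,t_2,t_3,u_1,\dots,u_7$. Reading off $T^1$, $T^4$ and $T^7$ in \cite[(6.21)]{FN}, one finds $c_{123}=-u_2$ and
\begin{align*}
c_{111}&=-u_1-u_3-3t_3,& c_{122}&=u_1-t_3,& c_{133}&=u_3-t_3,\\
c_{112}&=-u_4-u_6+t_2,& c_{222}&=u_4+3t_2,& c_{233}&=u_6+t_2,\\
c_{113}&=-u_5-u_7-t_1,& c_{223}&=u_5-t_1,& c_{333}&=u_7-3t_1.
\end{align*}
Thus $\tau=5(-t_3,t_2,-t_1)$ and $k=\frac1{36}\|T\|^2-\frac{25}6(t_1^2+t_2^2+t_3^2)$. Their expression for $\|T\|^2$ is $6|c|^2$, and \eqref{curv} is their equation $\kappa^{A'}=k\kappa_0^{A'}$.

Equation \eqref{ass} says that the symmetric form
$$K_{ijlm}=\ip{e_i\circ e_m}{e_j\circ e_l}-\ip{e_i\circ e_l}{e_j\circ e_m}$$
on $\bigwedge^2E$ is $k$ times the scalar product. Its entries are
\begin{align*}
K_{1232}={}&u_2(2u_4+t_2)+(u_1-t_3)(2u_5+u_7)-(u_5-t_1)(u_3-t_3),\\
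K_{1323}={}&u_2(2u_7-t_1)+(u_3-t_3)(u_4+2u_6)-(u_6+t_2)(u_1-t_3),\\
K_{1213}={}&-u_2(2u_1+2u_3+t_3)+(u_4+u_6-t_2)(2u_5+u_7)\\
&+(u_5+u_7+t_1)(u_6+t_2),\\
K_{1212}={}&u_2^2+(u_4+u_6-t_2)(2u_4+u_6+2t_2)\\
&+(u_1-t_3)(2u_1+u_3+2t_3)+(u_5+u_7+t_1)(u_5-t_1),\\
K_{1313}={}&u_2^2+(u_5+u_7+t_1)(u_5+2u_7-2t_1)\\
&+(u_3-t_3)(u_1+2u_3+2t_3)+(u_4+u_6-t_2)(u_6+t_2),\\
K_{2323}={}&u_2^2+(u_5-t_1)(u_5-u_7+2t_1)\\
&+(u_6+t_2)(u_6-u_4-2t_2)-(u_1-t_3)(u_3-t_3).
\end{align*}
The left sides of the six equations \cite[(6.22)]{FN} are, in order,
$$K_{1232},\quad K_{1323},\quad -K_{1213},\quad K_{1212}-K_{2323},\quad K_{1313}-K_{2323},\quad K_{1212}-K_{1313}.$$
So that system is equivalent to \eqref{ass}. The exceptional Einstein solution with $\lambda=5$ is $t=(-1,1,-1)$, $u=(-1,0,-1,2,-1,-1,2)$.
\end{remark}

\begin{remark}
No analog of selfduality in Theorem \ref{thm:sd} is locally symmetric. Let $X=x\ot p$ with $x,p$ of unit length. By \eqref{rlc} and \eqref{curv}, the Jacobi operator $J=R^{LC}(\cdot,X)X$ is
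$$J=-k\,xx^T\ot\hat p^2-\tfrac14T_X^2.$$
Since $R^{LC}$ is $\nabla$-parallel and $T_XX=0$, we have
$$(\nabla^{LC}_XR^{LC})(\cdot,X)X=-\tfrac12[T_X,J]=\tfrac k2\,[C_x,xx^T]\ot\hat p^3.$$
If this always vanishes and $k\neq0$, then $x\circ x$ is proportional to $x$ for every $x$. The odd function $c(x,x,x)$ is then constant on the unit sphere. So $c=0$, contradicting $k\neq0$.

Finally let $T\in V_{[0,6]}$, as in \cite[Theorem 6.13]{FN}. Then $k=\frac1{36}\|T\|^2$ and $\Ric^{LC}=3kg$. If $T\neq0$, this Einstein metric has positive scalar curvature, while $J(y\ot p)=0$ for all $y$. So it does not have constant curvature and is not conformally flat. Multiplication by $x\in E$ in $\mathcal A$ has trace $-\ip\tau x=0$. Hence the Killing form of $\mathcal A\ot F$ is the orthogonal sum of $-8\ip\cdot\cdot$ on $\ha$ and $-8kg$ on $V$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agr} I. Agricola, The Srn\'\i\ lectures on non-integrable geometries with torsion, \emph{Arch. Math. (Brno)} {\bf 42} (2006), 5--84.

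\bibitem{AFH} I. Agricola, T. Friedrich, J. H\"oll, Sp(3) structures on 14-dimensional manifolds, arXiv:1210.3056.

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, Self-duality in four-dimensional Riemannian geometry, \emph{Proc. Roy. Soc. London} {\bf A362} (1978), 425--461.

\bibitem{BN} M. Bobie\'nski, P. Nurowski, Irreducible $\sog(3)$ geometry in dimension five, \emph{J. reine angew. Math.} {\bf 605} (2007), 51--93.

\bibitem{Dix} J. Dixmier, Champs de vecteurs adjoints sur les groupes et alg\`ebres de Lie semi-simples, \emph{J. reine angew. Math.} {\bf 309} (1979), 183--190.

\bibitem{FN} A. Fino, P. Nurowski, Analog of selfduality in dimension nine, \emph{J. reine angew. Math.} {\bf 699} (2015), 67--110; arXiv:1109.0757.

\bibitem{Fox} D. J. F. Fox, Commutative algebras with nondegenerate invariant trace form and trace-free multiplication endomorphisms, arXiv:2004.12343.

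\bibitem{Gutt} J. Gutt, Special Riemannian geometries and the Magic Square of Lie algebras, arXiv:0810.2138.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, (1963).

\bibitem{Nagy} P.-A. Nagy, Prolongations of Lie algebras and applications, arXiv:0712.1398.

\bibitem{NN} Y. Nikolayevsky, Yu. G. Nikonorov, On invariant Riemannian metrics on Ledger--Obata spaces, arXiv:1707.07115.

\bibitem{Nom} K. Nomizu, Invariant affine connections on homogeneous spaces, \emph{Amer. J. Math.} {\bf 76} (1954), 33--65.

\bibitem{Nur} P. Nurowski, Distinguished dimensions for special Riemannian geometries, \emph{J. Geom. Phys.} {\bf 58} (2008), 1148--1170.

\bibitem{OR} C. Olmos, S. Reggiani, The skew-torsion holonomy theorem and naturally reductive spaces, arXiv:0811.1157.

\end{thebibliography}
\end{document}
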